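\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{The shapes of stable Auslander-Reiten components in the derived category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the bounded derived category of an indecomposable finite-dimensional algebra has a stable Auslander-Reiten component with finitely many $\tau$-orbits if and only if the algebra is derived equivalent to a hereditary algebra. For Gorenstein algebras we determine the possible shapes of all components of perfect complexes. Up to shift, only finitely many of these components have a tree class other than $A_\infty$, $A_\infty^\infty$ or $D_\infty$.
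\end{abstract}

\section{Introduction}
Let $A$ be an indecomposable finite-dimensional algebra over an algebraically closed field. This paper is concerned with the shapes of the stable Auslander-Reiten components of $D^b(A)$, and with what a single component says about $A$.

Scherotzke \cite{S1} proved that a stable component of Dynkin tree class forces $A$ to be derived equivalent to the path algebra of a Dynkin quiver. Diveris, Purin and Webb \cite{DPW} proved a version of this for Hom-finite triangulated categories. For Euclidean tree class there are partial results. Such a component contains a shift of a simple module \cite{S2}, and it restricts the tree class of the components linked to it by non-zero maps \cite{DPW}. Complete descriptions exist for special classes, among them hereditary \cite{H1}, self-injective \cite{W}, derived discrete \cite{BGS} and radical square zero algebras \cite{BL,Y}.

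\smallskip

The second section fixes the notation. The third section contains the properties of Auslander-Reiten triangles on which the proofs rest.

\smallskip

In the fourth section we remove the Dynkin hypothesis from Scherotzke's theorem. By Theorem \ref{main1} the following are equivalent:

1) Some stable component of $D^b(A)$ has finitely many $\tau$-orbits;

2) The algebra $A$ is derived equivalent to $kQ$ for a finite acyclic quiver $Q$.

The component is then $\Z Q$. So a component of finite tree class, Euclidean or wild, occurs only in the derived category of a hereditary algebra. In the Euclidean case all components other than its shifts are tubes, which answers a question of \cite{DPW} for the categories $D^b(A)$. We also treat components that have finitely many $\tau$-orbits only up to shift. They characterize graded path algebras.

\smallskip

In the fifth section $A$ is Gorenstein. This includes finite global dimension, and it means that every indecomposable perfect complex lies in a stable component. Shift periodic components were described in \cite{S1}. We show in Theorem \ref{main2} that every other stable component is, modulo the shift, of the form $\Z\Delta$, where $\Delta$ is a finite quiver with finitely many rays attached. For all but finitely many of them, $\Delta$ is $A_\infty$, $A_\infty^\infty$ or $D_\infty$. By Theorem \ref{main3} every shape on this list occurs. Regular components of such shapes were constructed in module categories by Crawley-Boevey and Ringel \cite{CR}. We do not know whether Theorem \ref{main2} holds for algebras that are not Gorenstein.

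\section{Preliminaries and Notation}
Throughout, $k$ is algebraically closed, $D=\Hom_k(-,k)$, and $A$ is an indecomposable finite-dimensional $k$-algebra. We leave aside the trivial case that $A$ is simple. Let $\mathcal P$ and $\mathcal I$ be the categories of finite-dimensional projective and injective left $A$-modules. Objects of $K^b(\mathcal P)\subset D^b(A)$ are called perfect, and $A$ is Gorenstein if $K^b(\mathcal P)=K^b(\mathcal I)$.

By \cite[1.4]{H2}, an indecomposable $X$ ends an Auslander-Reiten triangle if and only if $X\in K^b(\mathcal P)$, and starts one if and only if $X\in K^b(\mathcal I)$. The translation is $\tau=\nu[-1]$, where $\nu$ is the derived Nakayama functor. A component is stable if each of its vertices starts and ends an Auslander-Reiten triangle. It is shift periodic if $\tau^nX\cong X[m]$ for some vertex $X$, some $n\ge1$ and some $m$.

\begin{theo}\label{known}\cite[4.13--4.15]{S1}
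A shift periodic stable component has tree class a finite Dynkin diagram or $A_\infty$. If a stable component has finite Dynkin tree class $Q$, then it is the only component, it is isomorphic to $\Z Q$, and $A$ is derived equivalent to $kQ$.
\end{theo}

Let $\mathcal S$ be the thick subcategory generated by the stable components. Then $\tau$ is an autoequivalence of $\mathcal S$, and $\mathcal S=K^b(\mathcal P)$ if $A$ is Gorenstein. We write $X_j=\tau^{-j}X$ for $X\in\mathcal S$, and
\[(X,Y)=\bigoplus_{n\in\Z}\Hom_{D^b(A)}(X,Y[n]),\qquad [X,Y]=\dim_k(X,Y).\]
Unless stated otherwise, \emph{indecomposable objects are considered up to shift}, and a map is a homogeneous element of some $(X,Y)$. After shifting, such a map is a morphism of $D^b(A)$ and has a cone. If $X\in\mathcal S$ is indecomposable, then $(X,X)$ is a finite-dimensional local algebra.

For $X\in\mathcal S$ and $Y\in D^b(A)$, Serre duality is a non-degenerate pairing of finite-dimensional spaces
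\[(X,Y)\times(Y,\tau X)\to k,\qquad (a,b)\mapsto\tr(ba).\]
If $Y\in\mathcal S$, then $\tr(ba)=\pm\tr(\tau(a)b)$. For a map $g:X\to Y$ and a perfect complex $U$ we put
\[\delta_U(g)=[U,Y]-[U,X].\]
Note that $[A,X]=\dim H^*(X)$ is positive for $X\ne0$.

For a stable component $\Lambda$, let $\bar\Lambda$ be the translation quiver obtained by identifying vertices that are shifts of each other. The number of arrows $Y\to X$ in $\bar\Lambda$ is the multiplicity of $Y$ in the middle term $E$ of the Auslander-Reiten triangle ending in $X$. The valency of $X$ is the number of indecomposable summands of $E$.

For a quiver $\Delta$, the translation quiver $\Z\Delta$ has vertices $(v,j)$, arrows $(v,j)\to(w,j)\to(v,j+1)$ for each arrow $v\to w$, and $\tau(v,j)=(v,j-1)$. We identify $\Delta$ with $\Delta\times\{0\}$. Paths in a path algebra are multiplied from left to right, so that an arrow $v\to w$ gives a map of projective left modules $P_v\to P_w$.

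\section{Auslander-Reiten triangles}
Let $\tau X\to E\to X\to\tau X[1]$ be an Auslander-Reiten triangle and let $U$ be perfect. The long exact sequence gives
\begin{equation}\label{sub}
[U,\tau X]+[U,X]\ge[U,E],
\end{equation}
with equality if and only if $X$ is not a summand of $U$. We first deduce an analogue of Zhang's structure theorem \cite{Z}.

\begin{lemma}\label{ZDelta}
Let $\Lambda$ be stable and not shift periodic. Then $\bar\Lambda\cong\Z\Delta$ for a connected, locally finite, acyclic quiver $\Delta$.
\end{lemma}
\begin{proof}
Suppose that $\bar\Lambda$ has an oriented cycle. Then there is a path $(X^i)_{i\in\Z}$ with $X^{i+l}=\tau^nX^i$ for all $i$, where $l\ge1$ and $n\ge0$. Choose $l$ minimal. Suppose that $X^0=\tau X^2$. For $l\le2$ this makes $X^0$ periodic, and for $l\ge3$ it gives a path of length $l-2$ from $X^2$ to $\tau^{n+1}X^2$. Both are impossible. In the same way $X^{i-1}\ne\tau X^{i+1}$ for all $i$.

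Put $d(i,j)=[X^0,\tau^{-j}X^{i-j}]$. By \eqref{sub},
\[d(i-1,j-1)+d(i,j)\ge d(i,j-1)+d(i-1,j),\]
and the inequality is strict if $(i,j)$ is a multiple of $(l+n,n)$. Summing over $1\le i\le r(l+n)$ and $0\le j\le rn$ yields $d(0,-1)+d(0,0)\ge r$ for every $r$. This is absurd, so there is no oriented cycle.

Fix a vertex $X$. For any vertex $Y$ there is a path from $X$ to $Y_j$ if $j\gg0$, and from $Y_j$ to $X$ if $j\ll0$. So each orbit has a first vertex that can be reached from $X$. Let $\Delta$ be the full subquiver of these vertices. If $Y\to Y'$ is an arrow and $Y\in\Delta$, then $Y'$ can be reached from $X$ but $\tau^2Y'$ cannot. Hence $Y'$ or $\tau Y'$ lies in $\Delta$, and $\bar\Lambda=\Z\Delta$.
\end{proof}

We call $\Delta$ the type of $\Lambda$. Its underlying graph is the graph of $\tau$-orbits of $\bar\Lambda$. We say that $\Lambda$ is wild if $\Delta$ has a finite connected subquiver that is neither Dynkin nor Euclidean.

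\begin{lemma}\label{window}
Let $Q$ be a finite connected acyclic quiver, neither Dynkin nor Euclidean. There are real numbers $\lambda>2$ and $\phi_v\ge1$ with the following property. Let $d$ be a non-negative function on $\Z Q$ such that $d(\tau x)+d(x)\ge\sum_{y\to x}d(y)$ for all $x$, and put $\sigma_j=\sum_v\phi_vd(v,j)$. Then for all $p<q$
\[(\lambda-2)\sum_{p<j<q}\sigma_j\le\sigma_p+\sigma_q.\]
\end{lemma}
\begin{proof}
The adjacency matrix of the underlying graph of $Q$ has spectral radius $\lambda>2$. Let $\phi$ be a positive eigenvector for $\lambda$, scaled so that all $\phi_v\ge1$. Multiply the inequality at $x=(v,j)$ by $\phi_v$, and sum over all $v$ and all $p<j\le q$.
\end{proof}

The next lemma is modelled on Kerner's vanishing lemma for regular modules over wild hereditary algebras \cite{K}.

\begin{lemma}\label{vanish}
Let $X$ be a finite direct sum of vertices of wild components, and let $U,W\in\mathcal S$. There is a number $c$ such that all composites
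\[X_u\to W_s\to U_t\qquad\text{and}\qquad U_t\to X_u\to W_s\]
vanish whenever $s+c\le u\le t-c$.
\end{lemma}
\begin{proof}
By Serre duality, a non-zero composite $U_t\to X_u\to W_s$ stays non-zero when followed by a suitable map $W_s\to U_{t-1}$. So it is enough to treat composites of the first kind. We may assume that $u=0$ and that $X$ is indecomposable. We may also assume that $X$ lies in a full subquiver $Q\subset\Delta$ as in \ref{window}.

Fix $w:W_s\to U_t$. For an object $Y$, let $K(Y)\subset(Y,W_s)$ be spanned by the composites $ax$, where $x:Y\to S$, $a:S\to W_s$, $S\in Q$ and $wa=0$. Put
\begin{align*}
L^-(Y)&=(Y,W_s)/K(Y),\\
L^+(Y)&=\{b\in(Y,U_t)\mid bx\in w(S,W_s)\text{ for all }S\in Q\text{ and }x:S\to Y\}.
\end{align*}
These are functors of $Y$, and for $S\in Q$ both have the value $w(S,W_s)$.

Let $\tau Y\stackrel f\to E\stackrel g\to Y\to\tau Y[1]$ be an Auslander-Reiten triangle. If $\tau Y\notin Q$, then $L^-(Y)\to L^-(E)\to L^-(\tau Y)$ is exact. Indeed, if $ef=\sum ax\in K(\tau Y)$, then each $x$ is of the form $x'f$, and $e-\sum ax'$ factors through $g$. If $Y\notin Q$, then $L^+(Y)\to L^+(E)\to L^+(\tau Y)$ is exact. Indeed, every $x:S\to Y$ factors through $g$, so $yg\in L^+(E)$ implies $y\in L^+(Y)$.

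Define $d(v,j)$ to be $\dim L^-(v,j)$ for $j\le0$ and $\dim L^+(v,j)$ for $j\ge0$. By the above, \ref{window} applies to $d$. For $S\in Q$ we have $d(S_s)\le[S,W]$ and $d(S_t)\le[S,U]$. So $\sum_{s<j<t}\sigma_j$ has a bound that does not depend on $s$, $t$ or $w$. Each $\sigma_j$ is zero or at least $1$. If $c$ is large, there are therefore $p<0<q$ with $\sigma_p=\sigma_q=0$. A second application of \ref{window} gives $\sigma_0=0$, so $w(X,W_s)=0$.
\end{proof}

We turn to irreducible maps. The following is the triangulated form of a property due to Auslander and Reiten, see \cite[V.5]{ARS}.

\begin{lemma}\label{waist}
Let $X\stackrel g\to Y\stackrel p\to Z\stackrel i\to X[1]$ be a triangle with $g$ irreducible.

(1) If $h:W\to Z$ satisfies $ih\ne0$, then $p=hs$ for some $s$.

(2) If $h:Z\to W$ satisfies $hp\ne0$, then $i=sh$ for some $s$.
\end{lemma}
\begin{proof}
Form a triangle $X\stackrel a\to V\stackrel e\to W\stackrel{ih}\to X[1]$. There is a map $b:V\to Y$ with $ba=g$ and $pb=he$. Since $ih\ne0$, the map $a$ is not a section. So $b$ is a retraction, and (1) follows. Part (2) is dual.
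\end{proof}

\begin{lemma}\label{compare}
Let $\alpha:X\to X'$ and $\beta:Y'\to Y$ be irreducible maps between indecomposable objects of $\mathcal S$, with $\tau X'\not\cong Y'$. If $\delta_U(\tau\alpha)>\delta_U(\beta)$ for some perfect $U$, then
\[(X,Y)=\beta(X,Y')+(X',Y)\alpha.\]
\end{lemma}
\begin{proof}
Suppose not. By Serre duality there is a non-zero map $m:Y\to\tau X$ with $m\beta=0$ and $\tau(\alpha)m=0$. Complete $\tau\alpha$ to a triangle $\tau X\to\tau X'\stackrel p\to Z\stackrel i\to\tau X[1]$. Then $m=ih$ for some $h$, and $p=hs$ by \ref{waist}. The map $s$ is not invertible, because $ip=0\ne ih$.

Since $ih\beta=0$, we have $h\beta=pe=hse$ for some $e:Y'\to\tau X'$, which is not invertible either. Hence $\beta'=\beta-se$ is irreducible and $h\beta'=0$. Complete $\beta'$ to a triangle with maps $p',i'$, and write $h=\theta p'$. Then $p=\theta p's$. As $(i\theta)p'=m\ne0$, part (2) of \ref{waist} gives $i'=s'i\theta$ for some $s'$. Therefore
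\[\delta_U(\tau\alpha)=\rk(U,p)-\rk(U,i)\le\rk(U,p')-\rk(U,i')=\delta_U(\beta),\]
a contradiction.
\end{proof}

The last lemma of this section will be used to count orbits.

\begin{lemma}\label{count}
Let $B^1,\dots,B^r\in\mathcal S$ be pairwise non-isomorphic indecomposables. Let $Y^l$ be a direct summand of the middle term of the Auslander-Reiten triangle ending in $B^l$, and let $f^l:\tau B^l\to Y^l$ and $g^l:Y^l\to B^l$ be the corresponding components of its maps. Suppose that $(B^l\oplus Y^l,f^{l'})=0$ for all $l,l'$. Then for all $U,V\in\mathcal S$
\[[U,V]\ge\sum_{l=1}^r\dim\ker(g^l,U)\cdot\dim\coker(g^l,V).\]
\end{lemma}
\begin{proof}
Let $\mathcal G$ be the ideal of all $w$ with $(B^l\oplus Y^l,w)=0$ for every $l$. Put
\[\mathcal B_l(U,V)=\Hom_k(\ker(g^l,U),\coker(g^l,V)),\qquad\mathcal B=\textstyle\bigoplus_l\mathcal B_l.\]
Complete $g^l$ to a triangle $Y^l\to B^l\stackrel p\to Z\stackrel i\to Y^l[1]$. Let $w\in\mathcal G(U,V)$ and $x\in\ker(g^l,U)$, and write $x=\tilde xp$. Since $wx=0$, we have $w\tilde x=yi$ for some $y$. The class of $y$ in $\coker(g^l,V)$ does not depend on the choices, and we denote it by $\Psi_l(w)(x)$. This defines a morphism of bifunctors $\Psi:\mathcal G\to\mathcal B$. We show that it is surjective.

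Define $\epsilon_l\in\mathcal B_l(\tau B^l,Y^l)$ by $\epsilon_l(x)=\tr(x)\id_{Y^l}$. By Serre duality, $\mathcal B_l(U,V)$ is spanned by the elements $y\epsilon_lz$ with $z:U\to\tau B^l$ and $y:Y^l\to V$. As the $B^l$ are pairwise non-isomorphic, it follows that $\Psi(f^l)\equiv y\epsilon_l$ modulo $\mathcal B\cdot\rad$, for some $y\in(Y^l,Y^l)$.

We find $y$ by evaluating at the connecting map $\omega$ of the Auslander-Reiten triangle ending in $B^l$. Radical maps kill $\omega$, so $\tr(\omega)\ne0$. The inclusion of $Y^l$ into the middle term and $\id_{B^l}$ extend to a morphism of triangles. Its third map $\tilde\omega$ satisfies $\tilde\omega p=\omega$ and $f^l\tilde\omega=\pm i$. Hence $\tr(\omega)y=\pm\id$ in $\coker(g^l,Y^l)$, and $y\epsilon_l$ is a non-zero multiple of $\epsilon_l$.

Now apply Nakayama's lemma over the finite-dimensional algebra $(W,W)$, where $W=\bigoplus_l(\tau B^l\oplus Y^l)$. It shows that the image of $\Psi$ contains every $\epsilon_l$. So $\Psi$ is surjective.
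\end{proof}

\section{Components with finitely many orbits}
Until Theorem \ref{main1} we assume that $\bar\Lambda=\Z Q$, where $Q$ is finite, acyclic and not Dynkin. Let $T$ be the direct sum of the vertices of $Q$. Let $\mathcal X=\add\bar\Lambda$, and let $J$ be the intersection of all powers of the radical of $\mathcal X$. Our aim is to prove that $J(T,T)=0$.

If $g:E\to Y$ is minimal right almost split, then $\rad^n(X,Y)=g\rad^{n-1}(X,E)$ for $n\geq 1$, and so $J(X,Y)=gJ(X,E)$. Repeated factorization through such maps $g$ also shows that $J$ contains every map of $\mathcal X$ that factors through an object with no summand in $\mathcal X$.

As in \cite{Rie} and \cite[I.5.6]{H1}, we choose irreducible maps for the arrows of $Q$ and complete them successively to Auslander-Reiten triangles in both directions. This gives a functor from the mesh category $\mathcal H=k(\Z Q)$ to $\mathcal X$ which takes meshes to Auslander-Reiten triangles. We suppress it from the notation.

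\begin{lemma}\label{mesh}
The induced functor $\mathcal H\to\mathcal X/J$ is fully faithful.
\end{lemma}
\begin{proof}
Modulo $\rad^n$ every map is a linear combination of paths, so the functor is full. Let $x\in\mathcal H(X,Y)$ have its image in $J$, where $X\ne Y$. We show that $x=0$ by induction on the maximal length of a path from $X$ to $Y$. Let $\tau Y\stackrel f\to E\stackrel g\to Y$ be the mesh. Write $x=gx'$ in $\mathcal H$, and $x=gj$ in $\mathcal X$ with $j\in J$. Then $x'-j$ factors through $f$, so $x'-fz$ has its image in $J$ for some $z\in\mathcal H(X,\tau Y)$. By induction $x'=fz$, and so $x=0$.
\end{proof}

Thus the graded algebra $R=(T,T)$ decomposes as $R=H\oplus M$. Here $H\cong(kQ)^{op}$ is a graded subalgebra and $M=J(T,T)$ is a nilpotent ideal.

\begin{lemma}\label{wild}
If $Q$ is not Euclidean, then $M=0$.
\end{lemma}
\begin{proof}
Let $m\in M$, $m'\in(T,\tau T)$ and $c\ge1$. There is no path from $Q$ to $\tau Q$, so $m'\in J$. Every sufficiently long path ending in $Q$ meets $\tau^cQ$. Hence $m$ factors through $\add T_{-c}$. Dually, $m'$ factors through $\add T_c$. For large $c$ we obtain $m'm=0$ from \ref{vanish}. By Serre duality $m=0$.
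\end{proof}

\begin{lemma}\label{tame}
If $Q$ is Euclidean, then $M=0$.
\end{lemma}
\begin{proof}
We use the following facts on regular $H$-modules \cite{DR}. They are closed under kernels, images, cokernels and extensions. They have defect zero, and a fixed power of the Coxeter transformation fixes all their dimension vectors.

\emph{Step 1: exact functors.} Call a contravariant functor $G$ from $\mathcal H$ to finite-dimensional spaces exact if $0\to G(Y)\to G(E)\to G(\tau Y)\to0$ is exact for every mesh. The restrictions of such a $G$ to the sections of $\Z Q$ are related by reflection functors, and no summand is ever annihilated. So they are all regular, and $G=0$ if $G(T)=0$.

The kernel $K$ of a morphism of exact functors is exact. Indeed, $K(E)\to K(\tau Y)$ is onto, since $K$ is regular on a section that has $\tau Y$ as a source. It follows that images, cokernels and intersections of exact subfunctors are exact.

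Let $J^\perp$ be the ideal of $\mathcal X$ orthogonal to $J$ under Serre duality. Then $J^\perp(-,X)\cong D\mathcal H(\tau^{-1}X,-)$. If $J^\perp(U,X)\ne0$ for vertices $U$ and $X$, there is a path from $X$ to $\tau U$, and hence none from $U$ to $X$. Therefore $J^\perp\subset J$ and $J^\perp(T,T)=0$. Put $\mathcal M=J/J^\perp$, so that $\mathcal M(T,T)=M$.

The functors $(-,X)$, $\mathcal H(-,X)$ and $J^\perp(-,X)$ are exact on all meshes except the one starting in $X$. On that mesh the first has homology $k$ at both ends. The second has homology $k$ at the right end only, and the third at the left end only. Hence $\mathcal M(-,X)$ is exact, and dually so is $\mathcal M(X,-)$. In particular $M$ is regular as a right and as a left $H$-module.

\emph{Step 2: presentations.} Assume that $M\ne0$. Call a non-zero graded regular right $H$-module $N$ minimal if it has no proper non-zero graded regular submodule and $\dim N\le\dim M$. A presentation is a map $t:P^1\to P^0$ in $\add T$ which induces, modulo $J$, a minimal projective resolution of a minimal module $N$. Complete $t$ to a triangle $P^1\to P^0\stackrel p\to Z\stackrel i\to P^1[1]$ and put
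\[V=(T,Z),\qquad V_+=p(T,P^0),\qquad V_-=V_+M.\]
Since $t$ is injective modulo $J$, we have
\[V_-\cong\coker\mathcal M(T,t),\qquad V_+/V_-\cong N,\qquad V/V_+\cong\ker\mathcal M(T,t).\]
So $V$ is regular. For a vertex $X$, the module $(T,X)$ has a non-zero preprojective quotient $\mathcal H(T,X)$ or a non-zero preinjective submodule $J^\perp(T,X)$. Hence $Z$ has no summand in $\mathcal X$. It follows that $(-,Z)$ is exact and that maps of $\mathcal X$ through $Z$ lie in $J$. By Serre duality, $hJ^\perp=0$ for every map $h$ from an object of $\mathcal X$ to $Z$.

If $N$ is a minimal submodule of $DM$ and $t$ has its entries in $H$, then $V_-=N\otimes_HM\ne0$. Moreover $\dim V_-$ is bounded, because $\dim N$ is. From now on let $t$ be a presentation for which $\dim V_-$ is maximal.

\emph{Step 3: $V\ne V_+$.} Let $r$ be a common period of the regular dimension vectors, and put $\eta(X)=\sum_{j=0}^{r-1}\dim\mathcal M(T_j,X)$. The function $\eta$ is additive on meshes and $\tau$-invariant, so it is a multiple of the null root. As $N$ has defect zero, $\eta(P^1)=\eta(P^0)$. Suppose that $V=V_+$. Then $\mathcal M(-,t)$ is injective by Step 1, and comparing dimensions shows that $\mathcal M(T,t)$ is bijective. This contradicts $V_-\ne0$.

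\emph{Step 4: a factorization of $p$.} Choose a non-zero graded regular submodule $N'$ of $\ker\mathcal M(T,t)$ of least dimension. It embeds into $\mathcal M(T,S)$ for an indecomposable summand $S$ of $P^1$, so it is minimal. Let $t'':P'^1\to P'^0$ be a presentation of $N'$ with entries in $H$. The inclusion of $N'$ gives a non-zero map $m:P'^0\to P^1$ with $tm=0$ and $mt''=0$. Write $m=ih$. We claim that $p=hs$ for some $s\in J$.

Consider the following exact subfunctors of $(-,Z)$:
\[\mathcal V_-=pJ(-,P^0),\qquad\mathcal V_+=\{x\mid ix\in J^\perp\},\qquad\mathcal W=hJ(-,P'^0).\]
They are exact because $\mathcal V_+$ is the kernel of $(-,Z)\to\mathcal M(-,P^1)$, and the other two are images of $\mathcal M(-,P^0)$ and $\mathcal M(-,P'^0)$. We have $\mathcal V_\pm(T)=V_\pm$.

By Serre duality, $m(T_1,P'^0)$ is a non-zero right module over $(T_1,T_1)$. Let $mx$ be a non-zero element of its socle. Then $mx$ is killed by $J(T_1,T_1)$, so $mx\in J^\perp$. Also $x\in J$, because there is no path from $\tau^{-1}Q$ to $Q$. Hence $hx$ lies in $\mathcal W\cap\mathcal V_+$. It does not lie in $\mathcal V_-$, since $ihx\ne0$.

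So $\mathcal W\cap\mathcal V_+\to\mathcal V_+/\mathcal V_-$ is a non-zero morphism of exact functors. Its image at $T$ is a non-zero graded regular submodule of $N$, and therefore equals $N$. Thus $V_+=(\mathcal W(T)\cap V_+)+V_+M$. As $M$ is nilpotent, $V_+\subset\mathcal W(T)$. This proves the claim.

\emph{Step 5: the contradiction.} Since $iht''=0$, we have $ht''=pe=hse$ for some $e$. The map $t'=t''-se$ is again a presentation of $N'$, and $ht'=0$. Let $p'$ and $V'_-$ be attached to $t'$ as in Step 2. Then $h=\theta p'$ for some $\theta$, so $p=\theta p's$. As $s\in J$, this gives $V_+\subset\theta V'_-$. Hence $\dim V'_-\ge\dim V_+>\dim V_-$, contrary to the choice of $t$.
\end{proof}

\begin{theo}[finitely many orbits]\label{main1}
(1) The category $D^b(A)$ has a stable component $\Lambda$ with finitely many $\tau$-orbits if and only if $A$ is derived equivalent to $kQ$ for a finite acyclic quiver $Q$. One can choose $Q$ such that $\Lambda\cong\Z Q$.

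(2) It has a stable component $\Lambda$ such that $\bar\Lambda$ has finitely many $\tau$-orbits if and only if it is equivalent to the perfect derived category of $kQ$, where $Q$ is a finite acyclic graded quiver and $kQ$ carries the zero differential.

In both cases $A$ has finite global dimension and $\Lambda$ is unique up to shift.
\end{theo}
\begin{proof}
Over a path algebra as in (1) or (2), the Auslander-Reiten triangle ending in $P_v$ has middle term $\rad P_v\oplus(I_v/\soc I_v)[-1]$. Its summands are of the form $P_w$ or $\tau P_w$, up to shift in the graded case. This proves the two ``if'' statements.

Now let $\bar\Lambda$ have finitely many orbits. Then the tree class is not $A_\infty$. If $\Lambda$ is shift periodic or of Dynkin type, everything follows from \ref{known}. Otherwise $\bar\Lambda=\Z Q$ as above, and $(T,T)=H$ by \ref{wild} and \ref{tame}.

The summands of $T$ therefore form an exceptional sequence. So the thick subcategory $\mathcal T$ which they generate is admissible, that is, its inclusion into $D^b(A)$ has both adjoints \cite{Bo}. The Auslander-Reiten triangles show that $\mathcal T$ contains $\Lambda$, so $\tau\mathcal T=\mathcal T$. By Serre duality the left and right orthogonals of $\mathcal T$ agree. Hence $\mathcal T$ is a direct factor of $D^b(A)$. As $A$ is indecomposable, $\mathcal T=D^b(A)$. In particular all simple modules are perfect.

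Choosing cocycles that represent the arrows gives a quasi-isomorphism from $H$ to the differential graded endomorphism algebra of $T$. The perfect derived category of the latter is $\mathcal T$ by \cite{Ke}. This proves (2).

Suppose that $\Lambda$ itself has finitely many orbits. Then no non-trivial shift preserves $\Lambda$, as otherwise $\Lambda$ would be shift periodic. So $\Lambda\cong\bar\Lambda$, and we can take the summands of $T$ in $\Lambda$, with all arrows in degree zero. Then $T$ is a tilting complex, and $A$ is derived equivalent to $kQ$ by \cite{Ric}. This proves (1).

Finally let $\Lambda'$ be a second such component, not a shift of $\Lambda$, with quiver $Q'$ and object $T'$. As $T$ generates $D^b(A)$, there is a non-zero composite $T\to T'\to\tau T$. For every $c\geq 1$ its first map factors through $\add T'_{-c}$ and its second through $\add T'_c$. So $\Lambda$ is not wild, by \ref{vanish}, and $Q$ is Euclidean. The functor $(-,T')$ is exact on $\Z Q$, so $[T_j,T']$ is bounded in $j$. As $T'$ generates $D^b(A)$, the numbers $[T_j,T]$ are bounded too. But $\dim\mathcal H(T_j,T)$ is unbounded, a contradiction.
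\end{proof}

\section{Components with infinitely many orbits}
In this section $A$ is Gorenstein, so that $A\in\mathcal S$.

\begin{defi}
A vertex of a stable component is essential if it has valency at least $4$, or if it has valency $3$ and at most one summand of its middle term has valency $1$.
\end{defi}

A component of infinite type $\Delta$ has no essential vertex if and only if $\Delta$ is $A_\infty$, $A_\infty^\infty$ or $D_\infty$. Otherwise it is wild.

Let $B$ be an essential vertex in a component of infinite type. We write the Auslander-Reiten triangles along its orbit as
\[B_{j-1}\xrightarrow{(f_{a,j})}\bigoplus_aY_{a,j}\xrightarrow{(g_{a,j})}B_j\to B_{j-1}[1],\]
where $a=0,1,\dots$ and the $Y_{a,j}=\tau^{-j}Y_{a,0}$ are indecomposable. For $U$ perfect put $F^U_a(j)=\delta_U(f_{a,j})$ and $G^U_a(j)=\delta_U(g_{a,j})$. We omit $U$ if $U=A$. Since the valency is at least $3$, \eqref{sub} gives
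\begin{equation}\label{ineq1}
G_b(j)>F_a(j)\quad\text{for }a\ne b.
\end{equation}
It also gives
\[G^U_a(j+1)-F^U_a(j)\ge\sum_{b\ne a}\big([U,Y_{b,j}]+[U,Y_{b,j+1}]\big)-2[U,B_j].\]
As $B$ is essential, the middle terms of the triangles starting in the $Y_{b,j}$ with $b\ne a$ together contain $B_j\oplus B_j\oplus X_j$, for some vertex $X$ depending on $a$. Hence
\begin{equation}\label{ineq2}
G^U_a(j+1)\ge F^U_a(j)+[U,X_j].
\end{equation}

\begin{lemma}\label{sign}
(1) We have $F_a(j)<0$ for all $a$ and all $j\ll0$.

(2) We have $F_a(j)\ge0$ for some $a$ and some $j$.
\end{lemma}
\begin{proof}
(1) Fix $a$. Suppose that $F^B_a(j)\ge0$ for all $j\ll0$. Then \eqref{ineq2} gives, for $j\ll0$,
\[[B,B_{j+1}]-[B,B_j]=G^B_a(j+1)+F^B_a(j+1)\ge[B,X_j].\]
So $[B,X_j]=0$ for $j\ll0$. By \eqref{sub} this property passes from an orbit to its neighbours, and so to all orbits of the component. By Serre duality $[B,B_j]=[B,B_{-1-j}]$, so the same holds for $j\gg0$. Now \ref{window} yields $[B,B]=0$, which is false.

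Hence $(B_u,f_{a,0})$ fails to be injective for arbitrarily large $u$. Let $p:Y_{a,0}\to Z$ be the map to the cone of $f_{a,0}$. By \ref{waist}, $p$ factors through $B_u$ for all these $u$. By \ref{vanish} every composite $A_t\to B_u\to Z$ vanishes if $u$ and $t-u$ are large. So $(A_t,f_{a,0})$ is surjective for $t\gg0$, that is, $H^*(f_{a,-t})$ is surjective. It is not bijective, as $f_{a,-t}$ is not an isomorphism. Thus $F_a(-t)<0$.

(2) Suppose that all $F_a(j)$ are negative. As the type is infinite, there is an infinite path $B=X^0\to X^1\to\cdots$ through distinct orbits. By \eqref{sub}, for $i\ge1$,
\[[A,X^{i+1}_j]-[A,X^i_j]\le[A,X^i_{j+1}]-[A,X^{i-1}_{j+1}].\]
By induction on $i$ all these differences are negative. So the positive integers $[A,X^i]$ decrease strictly, which is impossible.
\end{proof}

Call $B$ \emph{initial} if $F_a(j)<0$ for all $a$ and all $j<0$, and $\varphi(B):=\max_aF_a(0)\ge0$. By \ref{sign} the orbit of $B$ contains exactly one initial vertex. For initial $B$ we number the summands so that $F_0(0)=\varphi(B)$. We put $Y=\bigoplus_{b\ne0}Y_{b,0}$ and denote the corresponding maps by $f:\tau B\to Y$ and $g:Y\to B$.

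\begin{lemma}\label{ghost}
Let $B$ and $B'$ be initial vertices, possibly equal, with $\varphi(B)=\varphi(B')$. Then $(B\oplus Y,f')=0$, where $f':\tau B'\to Y'$ is the map attached to $B'$.
\end{lemma}
\begin{proof}
Primes refer to $B'$ throughout. Put
\begin{align*}
\mathcal F&=\{B_u\mid u\ge0\}\cup\{Y_{b,u}\mid u\ge1\}\cup\{Y_{b,0}\mid b\ne0\},\\
\mathcal E&=\{B_v\mid v\le-1\}\cup\{Y_{a,v}\mid v\le-1\}.
\end{align*}
By \eqref{ineq1} and \eqref{ineq2}, the numbers $G_0(1)$ and $G_b(0)$ for $b\ne0$ exceed $\varphi(B)$. On the other hand $F'_a(j)\le\varphi(B)$ for $j\le0$. Let $Y_{b,u}\in\mathcal F$ and $v\le-1$. Take $U=\tau^{1-u}A$ if $b\ne0$, and $U=\tau^{2-u}A$ if $b=0$. Then for all $a$
\begin{equation}\label{ineq3}
\delta_U(g_{b,u-1})>\delta_U(f'_{a,v}).
\end{equation}

We note three consequences, for objects of $\mathcal F$ and $\mathcal E'$. First, $B_u\not\cong B'_v$, as an orbit has only one initial vertex. Secondly, $Y_{b,u}\not\cong B'_v$. Otherwise $g_{b,u-1}$ and some $f'_{a,v}$ would have the same source and target, contrary to \eqref{ineq3}. Thirdly, $B_u\not\cong Y'_{a,v}$, since otherwise $Y_{b,u+1}\cong B'_v$ for some $b$. The almost split property, together with \ref{compare} and \eqref{ineq3}, now gives for $X'\in\mathcal E'$
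\begin{align*}
(B_u,X')&=\textstyle\sum_b(Y_{b,u+1},X')f_{b,u+1},\\
(Y_{b,u},B'_v)&=\textstyle\sum_ag'_{a,v}(Y_{b,u},Y'_{a,v}),\\
(Y_{b,u},Y'_{a,v})&=f'_{a,v}(Y_{b,u},B'_{v-1})+(B_u,Y'_{a,v})g_{b,u}.
\end{align*}
These equations cover all pairs in $\mathcal F\times\mathcal E'$. Each pair on the right again lies in $\mathcal F\times\mathcal E'$, with its source moved forward or its target moved back by one arrow.

Let $\Omega$ be the direct sum of $B$, $B'$ and all $Y_{a,0}$ and $Y'_{a,0}$, and let $n$ be arbitrary. Iterating the equations, we see that every map from $\mathcal F$ to $\mathcal E'$ is a sum of maps each of which has a factor $\Omega_u\to\Omega_v$ with $u-v\ge n$. By symmetry the same holds for maps from $\mathcal F'$ to $\mathcal E$.

Let $X$ be an indecomposable summand of $B\oplus Y$, and let $m:X\to\tau B'$ and $m':Y'\to\tau X$ be maps. The previous paragraph applies to both. By Serre duality it suffices to show that $m'f'm=0$. Let $c$ be the constant of \ref{vanish} with all three objects equal to $\Omega$. We may assume that $m$ has a factor $\Omega_u\to\Omega_v$ with $u-v\ge c$. We may then assume that $m'$ has a factor $\Omega_{u'}\to\Omega_{v'}$ with $u'-v'\ge u-v+2c$. If $u'\ge u+c$, then the factor $\Omega_u\to\Omega_v\to\Omega_{u'}$ of $m'f'm$ vanishes by \ref{vanish}. Otherwise $v'\le v-c$, and the factor $\Omega_u\to\Omega_v\to\Omega_{v'}$ vanishes.
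\end{proof}

\begin{theo}[shapes of components]\label{main2}
Let $A$ be Gorenstein.

(1) Up to shift, only finitely many $\tau$-orbits consist of essential vertices.

(2) Up to shift, only finitely many stable components have a tree class other than $A_\infty$, $A_\infty^\infty$ or $D_\infty$.

(3) If a stable component $\Lambda$ is not shift periodic, then $\bar\Lambda\cong\Z\Delta$, where $\Delta$ is obtained from a finite acyclic quiver by attaching finitely many rays, that is, quivers of type $A_\infty$.
\end{theo}
\begin{proof}
As $A$ is Gorenstein, $e=[\tau A,A]=\sum_i\dim\Ext^i_A(DA,A)$ is finite. Let $B^1,\dots,B^r$ be distinct initial vertices with the same value $\varphi$, whose orbits contain no projective module. For each of them \eqref{sub} is an equality along the orbit when $U=A$. So the attached map $g$ satisfies
\[\delta_A(g)=F_0(0)=\varphi,\qquad\delta_A(\tau g)=F_0(-1)<0.\]
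Since $g$ is not an isomorphism, Serre duality gives
\begin{align*}
\dim\ker(g,\tau A)&=\dim\coker(A,g)\ge\max(1,\varphi),\\
\dim\coker(g,A)&=\dim\ker(A,\tau g)\ge1.
\end{align*}
By \ref{ghost} we can apply \ref{count} with $U=\tau A$ and $V=A$. We obtain $r\max(1,\varphi)\le e$.

So the components of infinite type contain, up to shift, at most $n+e(e+1)$ essential orbits, where $n$ is the number of simple modules. By \ref{known} and \ref{main1}, the remaining stable components have tree class $A_\infty$, except possibly for the shifts of one component which has finitely many orbits up to shift. This proves (1) and (2).

For (3), delete the finitely many essential vertices from $\Delta$. As $\Delta$ is locally finite, finitely many connected pieces remain. A remaining vertex of valency at least $3$ has valency $3$ and two neighbours of valency $1$, so each piece contains at most two of them. Hence $\Delta$ has only finitely many vertices of valency at least $3$, and (3) follows.
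\end{proof}

It remains to show that part (3) cannot be improved.

\begin{theo}[existence]\label{main3}
Let $\Delta\ne A_1$ be a connected quiver obtained from a finite acyclic quiver by attaching finitely many rays. Then $\Z\Delta$ is a stable component of $D^b(A)$ for some Gorenstein algebra $A$.
\end{theo}
\begin{proof}
For finite $\Delta$ take $A=k\Delta$. The shapes $\Z A_\infty$ and $\Z A_\infty^\infty$ occur by \cite{W} and \cite{BGS}. In the remaining cases $\Delta$ is infinite and has a vertex of valency at least $3$.

The orientation of the rays does not affect $\Z\Delta$. So we can choose a finite connected full subquiver $Q$ and a set $R$ of sources of $Q$, each incident with just one arrow of $Q$, such that $\Delta$ arises from $Q$ by attaching one ray at each $v\in R$. Unless $\Delta=D_\infty$, we take $Q$ not Dynkin. Let $A$ be obtained from $kQ$ by adding a loop $\epsilon_v$ with $\epsilon_v^2=0$ at each $v\in R$.

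Give the loops weight $1$ and the other arrows weight $0$, and write $\langle1\rangle$ for raising weights by one. We compute with complexes of graded modules. Forgetting weights preserves indecomposability, since a finite-dimensional graded algebra with local weight zero part is local \cite{GG}. It preserves Auslander-Reiten triangles, since Serre duality respects weights.

The algebra $A$ is the tensor algebra of a projective bimodule $V$ over the self-injective algebra $L=\prod_ue_uAe_u$. So $DA$ is projective over $L$, and
\[0\to A\otimes_LV\otimes_LDA\to A\otimes_LDA\to DA\to0\]
is a projective resolution with generators in weights $\le0$. The same holds on the other side. Hence $A$ is Gorenstein, and $\Ext^2(DA,-)=0=\Ext^2(-,A)$. Call a complex positive if its cohomology lies in positive weights. The resolution shows that $\tau^{-1}=\mathbf R\!\Hom_A(DA,-)[1]$ preserves positivity.

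The middle term of the Auslander-Reiten triangle ending in $P_u$ has cohomology $\rad P_u$ in degree $0$ and $I_u/\soc I_u$ in degree $1$. By the vanishing of $\Ext^2$, for $u\notin R$ it is $\bigoplus_{w\to u}P_w\oplus\bigoplus_{u\to w}\tau P_w$. For $v\in R$, with arrow $v\to w$, it is $\tau P_w\oplus C$. Here $H^0(C)$ is the simple module at $v$ in weight $1$, and $H^1(C)$ has simple socle and lies in weight $-1$. As $C$ is perfect and $H^0(C)$ is not, $C$ is indecomposable.

We show that $C$ is the beginning of a ray. The exact sequence $0\to P_v\to I_v\langle1\rangle\to I_w\oplus I_w\langle1\rangle\to0$ shows that $\tau^{-1}P_v$ is the cone of a map $P_v\langle1\rangle\to P_w\oplus P_w\langle1\rangle$. Up to a scalar, the only morphism $P_w\to\tau^{-1}P_v$ of weight $0$ is the inclusion. So this is the irreducible map, and its cone $Z$ is positive.

Put $X^{-1}=\tau P_w$, $X^0=P_v$ and $X^1=\tau^{-1}C$, and let $\xi_{-1}:X^{-1}\to X^0$ be the irreducible map. For $i\geq 0$, as long as $X^i$ is indecomposable, write the Auslander-Reiten triangle starting in $X^i$ as
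\[X^i\to\tau^{-1}X^{i-1}\oplus X^{i+1}\to\tau^{-1}X^i\to X^i[1],\]
with $\tau^{-1}\xi_{i-1}$ as a component of the second map. The component $\xi_i:X^i\to X^{i+1}$ has the same cone as $\tau^{-1}\xi_{i-1}$, namely the positive complex $\tau^{-i}Z$.

Let $d(X)$ be the dimension of the weight zero part of $H^*(X)$. It satisfies the inequality \eqref{sub}, and by the above $d(X^{i+1})=d(X^0)=1$. We have $d(\tau X^1)=0$, and inductively for $i\ge1$
\[d(\tau X^{i+1})\le d(\tau X^i)+d(X^i)-d(X^{i-1})=0.\]
Each indecomposable summand $Y$ of $X^{i+1}$ therefore satisfies $d(Y)\ge d(X^i)-d(\tau Y)=1$. Hence $X^{i+1}$ is indecomposable.

We thus obtain coverings $\Z\Delta\to\Lambda\to\bar\Lambda$, where $\Lambda$ is the component containing the projective modules. It remains to show that the fibre of the composite through a vertex of valency at least $3$ has only one element. Such a fibre lies in $\Z Q$. If it has two elements, then $\tau^{-n}P_u\cong P_{u'}[m]$ in $D^b(A)$ for some $n\ge1$. For $\Delta=D_\infty$ we have $u=u'$, which contradicts \ref{known}.

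So let $Q$ be not Dynkin. On $\Z Q$ consider the functions
\[h(u,j)=\dim H^0(\tau^{-j}P_u),\qquad\partial(x)=h(x)+h(\tau x)-\sum_{y\to x}h(y)\ge0.\]
Then $h$ vanishes on $\tau Q$, and $\partial$ is positive on $Q$. For $y=(u,j)$ with $j\ge0$ we have
\[h(y)=\sum_x\partial(x)\dim k(\Z Q)(x,y),\]
where $x$ runs through the vertices $(u'',j'')$ with $j''\ge0$. Indeed, both sides vanish on $\tau Q$ and satisfy the same recursion. As $y$ corresponds to a non-zero preprojective $kQ$-module, $h(y)>0$. So $\tau^{-n}P_u\cong P_{u'}[m]$ forces $m=0$. But then $\tau^{1-n}P_u\cong I_{u'}[-1]$, so $h(u,n-1)=0$. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{DPW}
\bibitem[ARS]{ARS} M. Auslander, I. Reiten, S. Smal\o, \emph{Representation theory of Artin algebras}, Cambridge University Press, 1995.
\bibitem[BL]{BL} R. Bautista, S. Liu, \emph{The bounded derived categories of an algebra with radical squared zero}, arXiv:1610.06115.
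\bibitem[BGS]{BGS} G. Bobi\'nski, C. Gei\ss, A. Skowro\'nski, \emph{Classification of discrete derived categories}, Cent. Eur. J. Math. 2 (2004).
\bibitem[Bo]{Bo} A. Bondal, \emph{Representations of associative algebras and coherent sheaves}, Math. USSR-Izv. 34 (1990).
\bibitem[CR]{CR} W. Crawley-Boevey, C. M. Ringel, \emph{Algebras whose Auslander-Reiten quivers have large regular components}, J. Algebra 153 (1992).
\bibitem[DPW]{DPW} K. Diveris, M. Purin, P. Webb, \emph{Combinatorial restrictions on the tree class of the Auslander-Reiten quiver of a triangulated category}, arXiv:1502.06275.
\bibitem[DR]{DR} V. Dlab, C. M. Ringel, \emph{Indecomposable representations of graphs and algebras}, Mem. Amer. Math. Soc. 173 (1976).
\bibitem[GG]{GG} R. Gordon, E. L. Green, \emph{Graded Artin algebras}, J. Algebra 76 (1982).
\bibitem[H1]{H1} D. Happel, \emph{Triangulated categories in the representation theory of finite-dimensional algebras}, Cambridge University Press, 1988.
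\bibitem[H2]{H2} D. Happel, \emph{Auslander-Reiten triangles in derived categories of finite-dimensional algebras}, Proc. Amer. Math. Soc. 112 (1991).
\bibitem[Ke]{Ke} B. Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. 27 (1994).
\bibitem[K]{K} O. Kerner, \emph{Tilting wild algebras}, J. London Math. Soc. 39 (1989).
\bibitem[Ric]{Ric} J. Rickard, \emph{Morita theory for derived categories}, J. London Math. Soc. 39 (1989).
\bibitem[Rie]{Rie} C. Riedtmann, \emph{Algebren, Darstellungsk\"ocher, \"Uberlagerungen und zur\"uck}, Comment. Math. Helv. 55 (1980).
\bibitem[S1]{S1} S. Scherotzke, \emph{Finite and bounded Auslander-Reiten components in the derived category}, arXiv:0902.0518.
\bibitem[S2]{S2} S. Scherotzke, \emph{Examples of Auslander-Reiten components in the bounded derived category}, arXiv:0906.4987.
\bibitem[W]{W} W. Wheeler, \emph{The triangulated structure of the stable derived category}, J. Algebra 165 (1994).
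\bibitem[Y]{Y} D. Yang, \emph{The derived category of an algebra with radical square zero}, arXiv:1612.05750.
\bibitem[Z]{Z} Y. Zhang, \emph{The structure of stable components}, Canad. J. Math. 43 (1991).
\end{thebibliography}
\end{document}
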